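\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Maximal superintegrability of algebraically integrable systems\\ and of the elliptic Calogero--Moser Hamiltonians}
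\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every algebraically integrable Schr\"odinger operator in $n$ dimensions is maximally superintegrable, and we construct its additional integrals of motion by quadratures. We then prove that the quantum elliptic Calogero--Moser system of a root system of rank at least two is maximally superintegrable if and only if its coupling parameters are integers. In the plane this gives superintegrable potentials that are expressed in terms of elliptic functions and do not separate in any coordinate system. For periodic potentials we obtain a converse, and we determine all smooth real periodic maximally superintegrable potentials, in every dimension and for integrals of every order.
\end{abstract}

\section{Introduction}

A central problem in the theory of superintegrability is to decide which potentials in Euclidean space have the largest possible number of integrals of motion. We study it for the quantum Hamiltonian
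\be\label{H} H=-\Delta+V(x),\qquad x\in\Omega\subset\R^n,\quad n\ge2,\ee
in units where $\hbar^2/2=1$. The domain $\Omega$ is simply connected and $V$ is smooth on it, possibly complex. An \emph{integral} is a differential operator with smooth coefficients on $\Omega$ that commutes with $H$. We call $H$ \emph{maximally superintegrable} if it has $2n-1$ integrals, $H$ included, whose principal symbols are algebraically independent. No nontrivial polynomial in such integrals vanishes, whether its monomials are ordered or symmetrized. If $V$ is real, the integrals can be chosen Hermitian by splitting them into Hermitian and anti-Hermitian parts.

Systems with second-order integrals have been studied since 1965 \cite{FMSUW} and are tied to separation of variables; see the review \cite{MPW}. Higher-order integrals brought a new phenomenon, the \emph{exotic} potentials, which are defined by nonlinear differential equations. Gravel and Winternitz \cite{GW} found an elliptic one with a third-order integral. Painlev\'e transcendents then appeared for potentials separating in Cartesian \cite{Gravel} and polar \cite{TW} coordinates, and this line of work has been carried to higher orders \cite{MW,MParr,MPost}.

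The other two separable coordinate systems of the plane behave differently. Popper, Post and Winternitz \cite{PPW} proved that a third-order integral produces no new potential in parabolic coordinates. Marchesiello, Post and \v Snobl \cite{MPS} excluded exotic potentials at third order in elliptic coordinates. These results suggested that exotic potentials need separation in coordinates of subgroup type \cite{MPW,MPS}. Much less is known when separability is not assumed. The planar example of Post and Winternitz \cite{PW} and the rational Calogero--Moser systems \cite{Woj,Kuz,CFS} have algebraic potentials. To our knowledge, no nonseparable exotic superintegrable potential has been found in the plane.

A second way of being more than integrable was introduced by Chalykh and Veselov \cite{CV}. An \emph{algebraically integrable} Hamiltonian lies in a commutative algebra of operators so large that its generic joint eigenspaces are one-dimensional. This is the analogue in $n$ dimensions of the finite-gap property. The main examples are the elliptic Calogero--Moser systems with integer parameters, by theorems of Braverman, Etingof and Gaitsgory \cite{BEG} and of Chalykh, Etingof and Oblomkov \cite{CEO}. The extra commuting operators are algebraically dependent on $n$ of them, so they add nothing to the count required for superintegrability.

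The purpose of this article is to connect the two notions. We prove that algebraic integrability always implies maximal superintegrability (Theorem \ref{main}). We show that an elliptic Calogero--Moser system is maximally superintegrable exactly when its parameters are integers (Theorem \ref{CM}), which provides nonseparable exotic systems of arbitrarily high order in the plane. For periodic potentials we prove a converse (Theorem \ref{per}) and classify the smooth real ones (Theorem \ref{real}). No assumption is made anywhere on separability or on the order of the integrals.

\section{The determining equations}

Write an operator $X$ of order $N$ with the derivatives on the right and replace $\pa_i$ by $k_i$. The result is $f_0+f_1+\dots+f_N$, where $f_j(x,k)$ is homogeneous of degree $N-j$ in $k$. The principal symbol is $\sigma(X)=f_0$. Put $f_j=0$ for $j<0$ and $j>N$. The condition $[H,X]=0$ reads
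\be\label{det}
2k\cdot\nabla_x f_j=-\Delta f_{j-1}-\sum_{|\beta|\ge1}\frac1{\beta!}\,\pa_k^\beta f_{j-1-|\beta|}\;\pa_x^\beta V,\qquad j\ge0 .
\ee
For $n=2$ these equations were given in symmetrized form in Ref.~\cite{PWN}. We shall use a classical property of their left-hand side.

\begin{lemma}\label{killing}
Let $f(x,k)$ be a homogeneous polynomial of degree $N$ in $k$, and let $k\cdot\nabla_xf=g$. Every $x$-derivative of order $N+1$ of a coefficient of $f$ is a linear combination, with universal constant coefficients, of $x$-derivatives of order $N$ of the coefficients of $g$.
\end{lemma}

\pf The operators $k\cdot\nabla_x$ and $x\cdot\nabla_k$ generate $sl_2$. Polynomials of degree $N+1$ in $x$ and $N$ in $k$ have weight $-1$, so the raising operator $k\cdot\nabla_x$ is injective on them. Apply a left inverse to the Taylor expansion of $g$ at an arbitrary point. \qed

The principal symbol of an integral of order $N$ is therefore a polynomial in $x$ of degree at most $N$. If $V$ is analytic, induction on $j$ in (\ref{det}) shows that every integral is analytic and can be continued along every complex path along which $V$ can.

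\begin{lemma}\label{diff}
Let $V$ be invariant under a lattice of translations with basis $v_1,\dots,v_p$, and let $z_1,\dots,z_p$ be functions with $z_i(x+v_l)=z_i(x)+\delta_{il}$. Then every integral that is smooth on $\R^n$, or meromorphic on $\C^n$, is a finite sum $\sum z^\beta X_\beta$ with periodic operators $X_\beta$.
\end{lemma}

\pf The difference $d_lX=X(x+v_l)-X(x)$ is again an integral. Either it has lower order than $X$, or its principal symbol has lower degree in $x$. Hence, for some $m$, all products of $m+1$ differences annihilate $X$. Then the operators $d^\beta X$ with $|\beta|=m$ are periodic, and $X-\sum_{|\beta|=m}z^\beta d^\beta X/\beta!$ is annihilated by all products of $m$ differences. Repeat with this operator. \qed

\section{General form of the additional integrals}

\subsection{Algebraic integrability}

As in Ref.~\cite{CEO}, we call $H$ \emph{strongly integrable} if there are commuting operators $L_1=H,L_2,\dots,L_n$ whose principal symbols $s_1,\dots,s_n$ do not depend on $x$ and have $k=0$ as their only common zero in $\C^n$. Then $\C[k]$ is a free module over $\C[s]$ of rank $d=\prod\deg s_i$. The Jacobian matrix $J=(\pa s_i/\pa k_l)$ is invertible for generic $k$.

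Let $R$ be a commutative algebra of differential operators containing the $L_i$. The principal symbols of its elements Poisson commute with the $s_i$, so they do not depend on $x$. They span a graded algebra $\gr R$ with $\C[s]\subset\gr R\subset\C[k]$. It follows that $R$ is an integral domain and a finite module over $\C[L]=\C[L_1,\dots,L_n]$. Let $\rho$ be its rank. Choose $L_0\in R$ generating the fraction field of $R$ over $\C(L)$. The minimal polynomial of $L_0$ is irreducible of degree $\rho$.

We next write the joint eigenvalue problem as a first-order system, as is done in Refs.~\cite{BEG,CEO}. Let $\cO=C^\infty(\Omega)$, and let $\cD$ be the ring of differential operators over $\cO$. Fix a homogeneous basis $w_1=1,w_2,\dots,w_d$ of $\C[k]$ over $\C[s]$. By induction on the order, each element of $\cD$ is uniquely a sum $\sum c_{a\beta}(x)\,w_a(\pa)L^\beta$. We identify it with the row vector $c\in\cO[\lambda]^d$ having components $\sum_\beta c_{a\beta}\lambda^\beta$, where $\lambda=(\lambda_1,\dots,\lambda_n)$. There are matrices $A_i$ and $B$ over $\cO[\lambda]$ such that
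\be\label{act}
\begin{array}{ll}
\text{left multiplication by }\pa_i\text{ is}& c\mapsto\pa_ic+cA_i,\\
\text{right multiplication by }L_i\text{ is}& c\mapsto\lambda_ic\quad(1\le i\le n),\\
\text{right multiplication by }L_0\text{ is}& c\mapsto cB.
\end{array}
\ee
These maps commute, which gives
\be\label{flat} [\pa_i-A_i,\pa_l-A_l]=0,\qquad[\pa_i-A_i,B]=0.\ee
The solutions of $L_i\psi=\lambda_i\psi$ correspond, through the column $\Psi=(w_a(\pa)\psi)$, to the solutions of $\pa_i\Psi=A_i\Psi$. The operator $L_0$ acts on them as $B$.

The minimal polynomial of $L_0$ annihilates $B$, so the characteristic polynomial of $B$ is a power of it. Thus $B$ has $\rho$ distinct eigenvalues, which are independent of $x$, and the generic joint eigenspace of $R$ has dimension $d/\rho$. The Hamiltonian is \emph{algebraically integrable} \cite{CV,BEG,CEO} if it is strongly integrable and $R$ can be chosen with $\rho=d$.

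\begin{lemma}\label{rank}
We have $\rho=d$ if and only if the principal symbols of $R$ generate the field $\C(k)$.
\end{lemma}

\pf Let $\rho'$ be the rank of $\gr R$ over $\C[s]$. It equals the degree over $\C(s)$ of the field generated by the symbols. Since $\C(k)$ has degree $d$, it suffices to prove $\rho=\rho'$. Operators whose symbols are independent over $\C[s]$ are independent over $\C[L]$, so $\rho\ge\rho'$. Let $h(N)$ be the dimension of the space of elements of $\C[L]$ of order at most $N$. The corresponding dimension for $R$ is asymptotic to $\rho'h(N)$. It is also at least $\rho\,h(N-N_0)$ for a fixed $N_0$. Hence $\rho\le\rho'$. \qed

\subsection{Construction of the integrals}

\begin{theorem}\label{main}
Every algebraically integrable Hamiltonian is maximally superintegrable. More precisely, there are a nonzero $r\in R$ and differential operators $M_1,\dots,M_n$ on $\Omega$ such that
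\be\label{LM}[L_i,M_j]=\delta_{ij}\,r,\qquad 1\le i,j\le n,\ee
and the integrals $L_1,\dots,L_n,M_2,\dots,M_n$ have algebraically independent principal symbols. For each $i\ne l$ there is also an integral with principal symbol $F(k)(x_ik_l-x_lk_i)$, where $F$ is a nonzero polynomial.
\end{theorem}

\pf Fix $j$ and write $\pa_\lambda=\pa/\pa\lambda_j$. The plan is to realize $\pa_\lambda$, up to a factor, by a differential operator in $x$.

\emph{Step 1: a zero curvature equation.} We look for a matrix $T$ with entries in $\cO\otimes\C(\lambda)$ such that
\be\label{zc}
[\pa_\lambda-T,\pa_i-A_i]=-\pa_\lambda A_i+\pa_iT+[T,A_i]=0,\qquad i=1,\dots,n.
\ee
Tensor products are algebraic and taken over $\C$. This matters, because the entries of such a $T$ have a common denominator that does not depend on $x$.

Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $B$, which are distinct, and let $\E$ be the field they generate over $\C(\lambda)$. The derivation $\pa_\lambda$ extends uniquely to $\E$. The spectral projectors
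\[\Pi_a=\prod_{b\ne a}\frac{B-\mu_b}{\mu_a-\mu_b}\]
have entries in $\cO\otimes\E$ and have rank one at every point of $\Omega$. By (\ref{flat}) they commute with $\pa_i-A_i$.

We start from Kato's adiabatic connection \cite{Kato}, $T^0=\sum_a(\pa_\lambda\Pi_a)\Pi_a$. Differentiating $\Pi_a\Pi_b=\delta_{ab}\Pi_a$ gives $\pa_\lambda\Pi_a=[T^0,\Pi_a]$ and $\tr(\Pi_aT^0)=0$. So $\pa_\lambda-T^0$ also commutes with every $\Pi_a$, and therefore so does the matrix
\[C_i=[\pa_\lambda-T^0,\pa_i-A_i].\]
Because the projectors have rank one, $C_i=\sum_ac_{ia}\Pi_a$ with scalars $c_{ia}\in\cO\otimes\E$. Using $\pa_i\Pi_a=[A_i,\Pi_a]$, we find
\[c_{ia}=\tr(\Pi_aC_i)=-\tr(\Pi_a\pa_\lambda A_i)+\pa_i\tr(\Pi_aT^0)=-\tr(\Pi_a\pa_\lambda A_i).\]
The Jacobi identity and (\ref{flat}) give $[\pa_l-A_l,C_i]=[\pa_i-A_i,C_l]$, that is, $\pa_lc_{ia}=\pa_ic_{la}$.

Expand the closed form $\sum_ic_{ia}dx_i$ in a basis of $\E$ over $\C$. Only finitely many components occur, and each is a closed, hence exact, form on $\Omega$. After fixing $x_0\in\Omega$ we may thus define
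\be\label{T}
T=\sum_a(\pa_\lambda\Pi_a)\Pi_a+\sum_a\Pi_a\int_{x_0}^x\sum_i\tr(\Pi_a\pa_\lambda A_i)\,dx_i ,
\ee
a matrix over $\cO\otimes\E$. The second sum changes $C_i$ by $-\sum_ac_{ia}\Pi_a$, so (\ref{zc}) holds. The Galois group of $\E$ over $\C(\lambda)$ commutes with $\pa_\lambda$ and with integration in $x$, and it permutes the $\Pi_a$. It therefore fixes $T$, and the entries of $T$ lie in $\cO\otimes\C(\lambda)$.

\emph{Step 2: from $T$ to an operator.} Let $q(\lambda)\ne0$ be a common denominator of the entries of $T$. Define a map of $\cD=\cO[\lambda]^d$ to itself by
\[K(c)=q\,(\pa_\lambda c+cT).\]
It commutes with multiplication by functions of $x$. By (\ref{zc}) it also commutes with the first map in (\ref{act}). Hence $K$ commutes with left multiplication by $\cD$, which means that $K(X)=XM$ with $M=K(1)$. Now $K(\lambda_ic)=\lambda_iK(c)+\delta_{ij}qc$. Applied to the operator $1$, this says
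\[L_iM=ML_i+\delta_{ij}\,q(L).\]

\emph{Step 3: the principal symbols.} Consider all pairs $(M,r)$ with $M\in\cD$, $0\ne r\in R$ and $[L_i,M]=\delta_{ij}r$ for every $i$. Such pairs exist by Step 2. Choose one for which the nonnegative integer
\[\ord L_j+\ord M-1-\ord r\]
is smallest. Suppose it is positive. Then $\sigma(M)$ Poisson commutes with all the $s_i$ and so does not depend on $x$. By Lemma \ref{rank}, $\sigma(M)=\sigma(b)/\sigma(a)$ for some $a,b\in R$. The pair $(Ma-b,\,ra)$ gives a smaller integer, a contradiction. The minimum is therefore zero.

Do this for each $j$, obtaining pairs $(M_j,r_j)$, and multiply the $j$th pair on the right by $\prod_{l\ne j}r_l$. We get (\ref{LM}) with a common $r$, together with $\nabla_ks_i\cdot\nabla_x\sigma(M_j)=\delta_{ij}\sigma(r)$. Thus
\be\label{symM}\sigma(M_j)=\sigma(r)\sum_l(J^{-1})_{lj}\,x_l+g_j(k).\ee
The Jacobian matrix of the $2n$ functions $s_i,\sigma(M_j)$ is block triangular, with diagonal blocks that are generically invertible. These functions are therefore independent. For $j\ge2$ the operator $M_j$ commutes with $L_1=H$.

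For the last statement, define the vector $\xi(k)$ by $\xi\cdot x=x_ik_l-x_lk_i$. Then $\xi\cdot\nabla_ks_1=0$. For $j\ge2$ write $\xi\cdot\nabla_ks_j=\sigma(a_j)/\sigma(a)$ with $a,a_j\in R$. By (\ref{symM}), the integral $X=\sum_{j\ge2}M_ja_j$ has principal symbol $\sigma(ra)\,\xi\cdot x+g(k)$. If $g\ne0$, write $g=\sigma(b')/\sigma(a')$ with $a',b'\in R$ and replace $X$ by $Xa'-b'$. \qed

In one dimension, operators that differentiate the Baker--Akhiezer function in the spectral parameter are known from the nonisospectral symmetries of soliton theory \cite{GO}. Relations like (\ref{LM}) between ordinary differential operators were used in Ref.~\cite{MSW} to build separable superintegrable systems. For the rational Calogero--Moser system similar relations come from scale invariance \cite{Woj,Kuz}. In Theorem \ref{main} they follow from the condition $\rho=d$ alone.

\section{The absence of non-integer parameters}

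Let $\Phi\subset\R^n$ be a reduced irreducible root system of rank $n\ge2$, and let $\wp$ and $\zeta$ be the Weierstrass functions for the periods $1,\tau$. The elliptic Calogero--Moser Hamiltonian is
\be\label{HCM}
H=-\Delta+\sum_{\alpha\in\Phi_+}g_\alpha|\alpha|^2\wp(\alpha\cdot x),
\ee
where the constants $g_\alpha$ are invariant under the Weyl group. We call the hyperplanes $\alpha\cdot x\in\mathbb Z+\tau\mathbb Z$ \emph{mirrors}, and we take any $\Omega$ that avoids them. Cherednik \cite{Ch} proved that $H$ is strongly integrable for all $g_\alpha$, the $s_i$ being the basic invariants of the Weyl group.

\begin{theorem}\label{CM}
The Hamiltonian (\ref{HCM}) is maximally superintegrable if and only if $g_\alpha=m_\alpha(m_\alpha+1)$ with an integer $m_\alpha\ge0$ for every $\alpha$. In that case the integrals can be chosen with coefficients that are polynomials in the coordinates and in $\zeta(\alpha\cdot x)$, $\wp(\alpha\cdot x)$, $\wp'(\alpha\cdot x)$.
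\end{theorem}

Necessity rests on a local lemma. Results of this kind for operators with constant principal symbols are due to Taniguchi \cite{Tan}, and a similar scaling argument appears in Ref.~\cite{CEO}.

\begin{lemma}\label{mirror}
Let $t=e\cdot x-c$, with $e$ a real unit vector and $c\in\C$. Suppose that $V-g/t^2$ is holomorphic in a complex ball centred on the hyperplane $t=0$. Let $X$ be a germ of an integral of order $N$ at a point of the ball with $t\neq0$. If $\sigma(X)$ is not invariant under the reflection in the hyperplane, then $g=m(m+1)$ for an integer $m$ with $0\le m\le(N-1)/2$.
\end{lemma}

\pf The polynomial $\sigma(X)$ and its reflection are both annihilated by $k\cdot\nabla_x$, so they coincide if they agree for $t=0$. Hence there is a point $x_0$ of the hyperplane, inside the ball, at which $\sigma(X)(x_0,k)$ is not even in $k_t$. Use real Cartesian coordinates $(t,y)$ on $x_0+\R^n$, centred at $x_0$. Continue $X$ to a small set $0<t\le t_0$, $|y|\le t_0$. We claim that
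\be\label{est}\pa_x^\beta f_j=O(t^{-j-|\beta|})\ee
there. This is clear for $j=0$. If it holds for smaller indices, the right-hand side of (\ref{det}) has derivatives $O(t^{-j-1-|\beta|})$. Lemma \ref{killing} then gives (\ref{est}) for $|\beta|>N-j$. Integrating in $t$ from $t_0$ gives it for smaller $|\beta|$, and no logarithm arises because $j\ge1$.

The operator with symbol $\sum_j\ve^jf_j(x_0+\ve x,k)$ commutes with $-\Delta+\ve^2V(x_0+\ve x)$. By (\ref{est}), a subsequence converges as $\ve\to0$, with all derivatives, locally uniformly in the half-space $t>0$. The limit $X^0$ commutes with $-\Delta+g/t^2$. Its principal symbol is $\sigma(X)(x_0,k)$, and its lower components are $O(t^{-j})$.

These properties determine $X^0$. Indeed, the difference of two such operators would have a polynomial principal symbol tending to zero as $t\to\infty$. So $X^0$ is invariant under translations in $y$ and homogeneous under dilations:
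\[X^0=\sum_\beta t^{-(N-|\beta|)}\,q_\beta(t\pa_t)\,\pa_y^\beta ,\]
with polynomials $q_\beta$. The coefficient of each $\pa_y^\beta$ commutes with $-\pa_t^2+g/t^2$. By the choice of $x_0$, one nonzero coefficient has the form $t^{-p}q(t\pa_t)$ with $p\le N$ odd.

Write $g=\nu(\nu-1)$ and apply the commutator to $t^z$. We obtain
\[(z-\nu)(z-1+\nu)\,q(z-2)=(z-p-\nu)(z-p-1+\nu)\,q(z).\]
Comparing the roots modulo $2$ gives $\{\nu,1-\nu\}\equiv\{\nu+1,-\nu\}$. Hence $\nu\equiv-\nu$ and $\nu$ is an integer. We may take $\nu=m+1$ with $m\ge0$. Now add up, on each side, the roots congruent to $m+1$ modulo $2$. If $q$ has $l$ such roots, we find $m+1+2l=p-m$. Therefore $N\ge p\ge2m+1$. \qed

\noindent{\bf Proof of Theorem \ref{CM}:} For integer $m_\alpha$ the Hamiltonian is algebraically integrable by Ref.~\cite{CEO}, Theorem 3.8 and Section 4.2. Theorem \ref{main} then applies. The form of the coefficients is derived in Appendix \ref{coef}.

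Suppose that some $g_\alpha$ is not of the stated form, and let $X$ be any integral. The complement of the mirrors in $\C^n$ is connected, so $X$ can be continued to the vicinity of a generic point of any mirror. Its principal symbol, being a polynomial, does not change. By Lemma \ref{mirror} it is invariant under the reflections in $\alpha\cdot x=0$ and in $\alpha\cdot x=1$. It is therefore invariant under a translation along $\alpha$, and since it is a polynomial, $\alpha\cdot\nabla_x\sigma(X)=0$. We also have $k\cdot\nabla_x\sigma(X)=0$. These two vector fields are generically independent, so at most $2n-2$ principal symbols are independent. \qed

\begin{corollary}\label{low}
If $g_\alpha=m_\alpha(m_\alpha+1)$ with integers $m_\alpha\ge m$ for all $\alpha$, every integral of order at most $2m$ is a polynomial in $L_1,\dots,L_n$.
\end{corollary}

\pf By Lemma \ref{mirror}, its principal symbol is invariant under the reflections in all mirrors. So the symbol is independent of $x$ and invariant under the Weyl group, and it is a polynomial in the $s_i$. Subtract the same polynomial in the $L_i$ and repeat. \qed

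\section{Periodic potentials}

In this section and the next, $\Omega=\R^n$ and $V$ is smooth and periodic with respect to a lattice $\Gamma$ of rank $n$. We do not assume that $H$ is integrable, nor that its integrals are periodic. From now on $R$ denotes the algebra of all periodic integrals. Their principal symbols are periodic polynomials in $x$, so they do not depend on $x$.

We need a formal normal form, of the type known in spectral theory as a gauge transform \cite{PS}. For a vector $\omega\in\R^n$, let $X_\ve$ be obtained from $X$ by replacing $\pa$ with $\pa+\omega/\ve$. We work with formal Laurent series in $\ve$ whose coefficients are differential operators. A series $\sum\ve^jZ_j$ has \emph{weight} at most $w$ if $\ord Z_j\le w+j$ for all $j$. Its \emph{part of weight} $w$ is the sum of the symbols of order $w+j$ of the $Z_j$, multiplied by $\ve^j$. These parts are multiplicative. The series $X_\ve$ has weight $\ord X$, with leading part $\sigma(X)(x,k+\omega/\ve)$.

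\begin{lemma}\label{avg}
Let $Y\ne0$ be a subspace spanned by vectors of $\Gamma$, and let $\langle\cdot\rangle$ denote the average along $Y$. There are $\omega\in Y$ and a periodic series $S=1+O(\ve)$, with $S-1$ of weight at most $-1$, for which the map $X\mapsto\tilde X=S^{-1}X_\ve S$ has the following properties.

(a) $\tilde H=-(\pa+\omega/\ve)^2+U$, where $U=\langle V\rangle+O(\ve)$ has weight at most $0$ and is periodic and invariant under translations along $Y$.

(b) For every integral $X$ we have a finite sum $\tilde X=\sum x^\beta Z_\beta$, where the series $Z_\beta$ are periodic and invariant under translations along $Y$.
\end{lemma}

The proof is given in Appendix \ref{averaging}.

\begin{theorem}\label{per}
Let $V$ be smooth and periodic. Then the algebra $R$ is commutative. If $H$ is maximally superintegrable, the principal symbols of $R$ generate the field $\C(k)$.
\end{theorem}

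\pf Apply Lemma \ref{avg} with $Y=\R^n$. It embeds $R$ into the series with constant coefficients, so $R$ is commutative. Let $\F\subset\C(k)$ be the field generated by its principal symbols.

By Lemma \ref{diff}, a nonzero integral can be written as $X=\sum_{|\beta|\le m}x^\beta X_\beta$ with periodic $X_\beta$, and this form is unique. Take $m$ minimal. The operators $X_\beta$ with $|\beta|=m$ belong to $R$. Let $\nu\le\ord X$ be the largest of their orders, and put
\[b_X(x,k)=\sum_{|\beta|=m,\ \ord X_\beta=\nu}x^\beta\sigma(X_\beta)(k)\ \in\ \F[x].\]
In Lemma \ref{avg}(b) we have $Z_\beta=\tilde X_\beta$ for $|\beta|=m$, and $\tilde H$ and all the $Z_\beta$ have constant coefficients. The terms of degree $m-1$ in $x$ of the equation $[\tilde H,\tilde X]=0$ therefore give
\[\sum_{|\beta|=m}(\nabla_xx^\beta)\cdot(\nabla_k\tilde H)\,\tilde X_\beta=0 .\]
The part of weight $\nu+1$ of this identity is the equation
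\be\label{kb}k\cdot\nabla_xb_X=0,\ee
with $k$ shifted by $\omega/\ve$. In particular $m\le\nu$, by Lemma \ref{killing}.

Filter the integrals by the pairs $(m,\nu)$ in lexicographic order. The map $X\mapsto b_X$ is linear and injective on each successive quotient. Hence the space of integrals of order at most $N$ has dimension no greater than that of the span of the corresponding $b_X$. These have degree at most $N$ in $x$ and in $k$.

Suppose that $k_1,\dots,k_n$ span a space of dimension at least two over $\F$. Expanding (\ref{kb}) in a basis of this space, we get $v_1\cdot\nabla_xb_X=v_2\cdot\nabla_xb_X=0$ for two fixed independent vectors $v_1,v_2\in\F^n$. Choose two coordinates for which the minor of $(v_1,v_2)$ is nonzero. A solution of the two equations is determined by its restriction to the subspace where these coordinates vanish. The integrals of order at most $N$ then span a space of dimension $O(N^{2n-2})$. But the ordered monomials in $2n-1$ independent integrals give a dimension of at least $cN^{2n-1}$ for large $N$, with $c>0$. This contradiction shows that $k_i/k_1\in\F$ for all $i$. Since $k\cdot k\in\F$, we also have $k_1^2\in\F$.

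It remains to find an element of $R$ of odd order, for then $k_1\in\F$. Formal transposition reverses products and fixes $H$, and a nonzero antisymmetric operator has odd order. If every integral were symmetric, all integrals would commute. This is impossible, because $2n-1>n$ independent symbols cannot be in involution. So there is a nonzero antisymmetric integral. Taking differences, as in Lemma \ref{diff}, preserves antisymmetry and eventually produces a nonzero periodic one. \qed

Together with Theorem \ref{main} and Lemma \ref{rank}, this yields the following equivalence.

\begin{corollary}\label{equiv}
Let $H$ be strongly integrable, with $L_1,\dots,L_n$ smooth and periodic. Then $H$ is maximally superintegrable if and only if it is algebraically integrable.
\end{corollary}

\section{The absence of smooth real nonseparable potentials}

A smooth real periodic function $u(t)$ is \emph{finite-gap} if $-\pa_t^2+u$ commutes with an operator of odd order. Constants are included. By the theorems of Novikov and of Its and Matveev \cite{Nov,IM}, such a function has the form $u=C-2(\log\Theta)''$. Here $\Theta$ is a Riemann theta function restricted to a line, an entire function of order at most two. If $u$ is not constant, $\Theta$ has zeros, by Hadamard's factorization theorem. Near each pole $c$ the function $u-g/(t-c)^2$ is holomorphic for some $g>0$. The poles are not real and come in conjugate pairs. By periodicity, their imaginary parts form a discrete set.

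\begin{theorem}\label{real}
A Hamiltonian with a smooth real periodic potential on $\R^n$ is maximally superintegrable if and only if, in suitable Cartesian coordinates,
\be\label{sum}V=u_1(x_1)+\dots+u_n(x_n)\ee
with finite-gap functions $u_i$.
\end{theorem}

\pf For the potential (\ref{sum}), take $L_i=-\pa_i^2+u_i$ for $i\ge2$. The $n$ one-dimensional Hamiltonians and their partners of odd order commute, and their symbols generate $\C(k)$. So $H$ is maximally superintegrable by Lemma \ref{rank} and Theorem \ref{main}. For the converse we use Theorem \ref{per}.

\emph{Step 1: $V$ is a finite sum of plane waves.} Take an element of $R$ with principal symbol $f(k)$. By (\ref{det}) and periodicity, $f_1$ does not depend on $x$ and $2k\cdot\nabla_xf_2=-\nabla_kf\cdot\nabla V$. If $\gamma\ne0$ is a frequency occurring in the Fourier series of $V$, it follows that $\gamma\cdot k$ divides $\gamma\cdot\nabla_kf$. The Jacobian determinant of $n$ independent symbols of $R$ then vanishes on the hyperplane $\gamma\cdot k=0$. So only finitely many directions occur, and
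\[V=\text{const}+\sum_ju_j(e_j\cdot x).\]
The $e_j$ are pairwise non-parallel real unit vectors. The $u_j$ are real, periodic and nonconstant, with mean zero.

\emph{Step 2: each $u_j$ is finite-gap.} Use coordinates $(t,y)$ with $t=e_j\cdot x$, and apply Lemma \ref{avg} with $Y=e_j^\perp$. For $r\in R$ the coefficients of $\tilde r$ depend only on $t$. Hence $\tilde r$ commutes with
\[\tilde h=-\pa_t^2+U=h+O(\ve),\qquad h=-\pa_t^2+u_j+\text{const}.\]
Suppose that $u_j$ is not finite-gap. Then every ordinary differential operator commuting with $h$ is a polynomial in $h$, since it has even order and a constant leading coefficient. The lowest term of $\tilde r$ in $\ve$ is therefore $\ve^lp(h,\pa_y)$ for some polynomial $p$. Subtract $\ve^lp(\tilde h,\pa_y)$ and repeat. Each subtracted series has weight at most $\ord r$, and its part of that weight is even in $k_t$. Thus $\sigma(r)$ is even in $k_t$ for every $r\in R$, contrary to Theorem \ref{per}.

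\emph{Step 3: a condition at the complex poles.} We derive a form of the first locus equation of Ref.~\cite{CFV}. With $f$ as in Step 1, put $\kappa_j=e_j\cdot k$ and $\varphi_j=(e_j\cdot\nabla_kf)/\kappa_j$. Up to terms independent of $x$, the equations (\ref{det}) give $f_2=-\frac12\sum\varphi_ju_j$, and they show that $f_3$ is linear in the $u_j$ and $u_j'$. The next equation has the form
\be\label{f4}
4k\cdot\nabla_xf_4=\sum_{i\ne j}(e_j\cdot\nabla_k\varphi_i)\,u_iu_j'+\sum_j\chi_j(e_j\cdot x,k),
\ee
where $\chi_j$ is a polynomial in $u_j$ and its derivatives, with coefficients depending on $k$.

Let $c$ be a pole of $u_i$ with coefficient $g$. Let $x$ lie on the hyperplane $e_i\cdot x=c$ and on no other polar hyperplane. Restrict the right-hand side of (\ref{f4}) to the line $x+zk$, with $k$ generic. Up to a term independent of $x$, its residue at $z=0$ is
\[\frac g{\kappa_i^3}\sum_{j\ne i}\kappa_j\big(\kappa_i\,e_j\cdot\nabla_k\varphi_i-\kappa_j\,e_i\cdot\nabla_k\varphi_j\big)u_j''.\]
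By the equality of the mixed derivatives of $f$, the bracket equals $(e_i\cdot e_j)(\varphi_j-\varphi_i)$. The last expression is therefore
\[\frac g{\kappa_i^3}\,(\nabla_kf-\varphi_ik)\cdot\nabla G,\qquad G=\sum_{j\ne i}(e_i\cdot e_j)\,u_j'(e_j\cdot x).\]
The residue is proportional to the change of $f_4$ under continuation around the hyperplane. That change is annihilated by $k\cdot\nabla_x$, so it is a polynomial in $x$ by Lemma \ref{killing}. The vector $\nabla_kf-\varphi_ik$ is the projection of $\nabla_kf$ onto $e_i^\perp$ along $k$, and these vectors span $e_i^\perp$ as $f$ varies. Hence the restriction of $G$ to the hyperplane has polynomial derivatives and has no poles.

Now let $Z$ be the intersection of this hyperplane with a non-parallel polar hyperplane. The normals of all polar hyperplanes containing $Z$ lie in one real plane. Orient this plane in either way, and let $\theta_j\in(0,\pi)$ be the angle from the line $\R e_i$ to the line $\R e_j$. The absence of a third-order pole of $G$ along $Z$ means that
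\be\label{locus}\sum_{j\ne i}g_j\,\frac{\cos\theta_j}{\sin^3\theta_j}=0,\qquad g_j>0,\ee
where the sum runs over the other polar hyperplanes containing $Z$.

\emph{Step 4: the $e_j$ are orthogonal.} We use a least-distance argument modelled on Kelly's proof of the Sylvester--Gallai theorem. Call $Z$ \emph{oblique} if it is the intersection of two polar hyperplanes with non-orthogonal normals. For each polar hyperplane $e_l\cdot x=c_l$ containing $Z$, draw the line $e_l\cdot\eta=\operatorname{Im}c_l$ in the real plane of the normals. These lines pass through a common point $\eta_Z$. If oblique intersections exist, we can choose one with $|\eta_Z|$ minimal, because the numbers $\operatorname{Im}c_l$ form a discrete set.

Every sector between consecutive lines through $\eta_Z$ is acute. Otherwise, apply (\ref{locus}) to a side of a non-acute sector. All terms have the same sign, so they all vanish. There would then be just two lines, perpendicular to each other, and $Z$ would not be oblique.

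No pole is real, so the origin lies in the interior of one sector. This sector has the form $\{e\cdot\eta<b,\ e'\cdot\eta<b'\}$, with unit normals $e,e'$, with $b,b'>0$, and with $e\cdot e'<0$. We have
\[|\eta_Z|^2=\frac{b^2+b'^2-2bb'\,(e\cdot e')}{1-(e\cdot e')^2}.\]
Replacing the first of the two poles by its complex conjugate changes $b$ to $-b$. This gives an oblique intersection with a smaller value of $|\eta_Z|$, a contradiction. Since every $u_j$ has poles, the $e_j$ are mutually orthogonal. \qed

\section{Examples of superintegrable potentials}

\subsection{The Lam\'e potential}

Let $V=2\wp(x)$ in the plane $(x,y)$, and put
\[h=-\pa_x^2+2\wp(x),\qquad Q=\pa_x^3-3\wp(x)\pa_x-\tfrac32\wp'(x),\qquad M=xh-\pa_x-\zeta(x).\]
Direct computation gives $[h,Q]=0$ and $[h,M]=2Q$. Hence $X=M\pa_y+yQ$ commutes with $H=h-\pa_y^2$. Its principal symbol is $k_1^2(yk_1-xk_2)$, of the form predicted by Theorem \ref{main}. Up to a shift and a rescaling of $x$, this is the elliptic system of Gravel and Winternitz \cite{GW}.

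\subsection{A nonseparable exotic potential in the plane}

Let $e_1,e_2,e_3$ be unit vectors in the plane with sum zero. The root system $A_2$ gives
\be\label{A2}
V=m(m+1)\sum_{j=1}^3\wp(e_j\cdot x),\qquad m=1,2,\dots
\ee
This potential is real when $\tau$ is imaginary. Let $D_j$ be the derivative along the vector obtained by turning $e_j$ counterclockwise through a right angle. The well-known third-order integral is
\[L_2=D_1D_2D_3+\tfrac34\,m(m+1)\sum_j\wp(e_j\cdot x)\,D_j .\]
By Theorems \ref{main} and \ref{CM} there is a further integral with principal symbol $F(k)(x_1k_2-x_2k_1)$, and the system is superintegrable. By Corollary \ref{low}, the only integrals of order at most two are linear combinations of $1$ and $H$. The Schr\"odinger equation therefore separates in no coordinate system. The same corollary shows that the order of superintegrability exceeds $2m$.

\subsection{Further potentials}

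Theorem \ref{main} applies to every operator shown to be algebraically integrable in Section 4 of Ref.~\cite{CEO}. One such family consists of the Inozemtsev potentials
\[V=2m(m+1)\sum_{i<j}\big(\wp(x_i-x_j)+\wp(x_i+x_j)\big)+\sum_{i=1}^n\sum_{s=0}^3m_s(m_s+1)\,\wp(x_i+\omega_s),\]
with integers $m,m_s$, where $\omega_s$ runs over $0$ and the three half-periods. Another is the deformed three-body potential
\[V=2m(m+1)\wp(x_1-x_2)+2(m+1)\big(\wp(x_1-\sqrt m\,x_3)+\wp(x_2-\sqrt m\,x_3)\big),\]
with a positive integer $m$. All of these are maximally superintegrable.

Theorem \ref{main} also covers the trigonometric and hyperbolic limits of (\ref{HCM}) with integer parameters. There a shorter argument is available. The Hamiltonian is intertwined with the Laplacian by a differential operator $P$ \cite{CV,VSC}, so $PXP^t$ is an integral for every integral $X$ of free motion. For elliptic potentials, formula (\ref{T}) takes the place of this intertwiner.

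\section{Conclusions}

The main result of this article is that algebraic integrability implies maximal superintegrability. For periodic strongly integrable Hamiltonians the two properties are equivalent. In particular, the elliptic Calogero--Moser systems become maximally superintegrable at integer values of their parameters, and at no other values. The effect is purely quantum. With $\hbar$ restored, the coupling constant in (\ref{A2}) is proportional to $\hbar^2m(m+1)$, and the order of the extra integral is unbounded as $m\to\infty$.

The link between exotic potentials and subgroup type coordinates suggested in Refs.~\cite{MPW,MPS} came from the study of separable systems such as those of Ref.~\cite{PPW}. The potentials (\ref{A2}) show that it does not extend to superintegrable systems in general. A classification in the plane must include nonseparable exotic potentials, and no bound on the order will capture them all. By Theorem \ref{real}, real periodic examples of this kind must have singularities.

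Our integrals are differential expressions, as is usual in the classification of superintegrable systems. They are in general not periodic and need not respect boundary conditions at the poles. We therefore make no claim about degeneracy of the spectrum on a torus or an alcove.

Three questions are left open. We have not found the least order of the new integrals of (\ref{HCM}); the Lam\'e case suggests $1+2\sum_{\alpha\in\Phi_+}m_\alpha$, which is $7$ for (\ref{A2}) with $m=1$. We do not know whether strong integrability in Corollary \ref{equiv} is automatic for complex potentials. Finally, it would be interesting to know whether Painlev\'e transcendents can occur in the plane without separation of variables.

\appendix

\section{Proof of Lemma \ref{avg}}\label{averaging}

Almost every $\omega\in Y$ satisfies $|\omega\cdot\gamma|\ge c(1+|\gamma|)^{-n}$, with some $c>0$, for all $\gamma$ in the dual lattice that are not orthogonal to $Y$. Fix such an $\omega$. Then $\omega\cdot\nabla$ is a bijection of the space of smooth periodic functions with zero average along $Y$. We average an operator by averaging its coefficients.

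Suppose that $H_\ve$ has been conjugated to
\[H'=-(\pa+\omega/\ve)^2+\sum_{l\ge0}\ve^lU_l,\qquad\ord U_l\le l,\]
where the $U_l$ are periodic and $U_l=\langle U_l\rangle$ for $l<j$. For $j=0$ this holds with $H'=H_\ve$. Solve $2[\omega\cdot\pa,P]=U_j-\langle U_j\rangle$ for a periodic operator $P$ of order at most $j$. Conjugation by $1+\ve^{j+1}P$ adds to $H'$ the series
\[(1+\ve^{j+1}P)^{-1}[H',\ve^{j+1}P]=-2\ve^j[\omega\cdot\pa,P]+O(\ve^{j+1}).\]
Since $H'$ has weight $2$ and $\ve^{j+1}P$ has weight at most $-1$, this series has weight at most $0$. It replaces $U_j$ by $\langle U_j\rangle$ and leaves the earlier terms unchanged. The product of the successive conjugating factors converges as a formal series and defines $S$. This proves (a).

For (b), Lemma \ref{diff} shows that $\tilde X=\sum x^\beta Z_\beta$ is a finite sum with periodic $Z_\beta$. Averaging the $Z_\beta$ commutes with left and right multiplication by $\tilde H$. Hence $\sum x^\beta(Z_\beta-\langle Z_\beta\rangle)$ commutes with $\tilde H$. If this series is nonzero, its lowest coefficient in $\ve$ commutes with $\omega\cdot\pa$. The periodic functions multiplying the highest powers of $x$ in that coefficient then have zero average and are annihilated by $\omega\cdot\nabla$. They must vanish, a contradiction. \qed

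\section{The coefficients of the Calogero--Moser integrals}\label{coef}

Let the $m_\alpha$ be integers. We use two facts from Section 3 of Ref.~\cite{CEO}. The commuting operators have meromorphic coefficients, holomorphic off the mirrors. For every $\lambda$, all solutions of $L_i\psi=\lambda_i\psi$ are meromorphic on $\C^n$.

The matrix solution of $\pa_i\Psi=A_i\Psi$ with $\Psi(x_0)=1$ is therefore single-valued off the mirrors. By (\ref{zc}), $\pa_\lambda\Psi-T\Psi$ solves the same system. Consequently
\[T=(\pa_\lambda\Psi)\Psi^{-1}+\Psi\,T(x_0)\,\Psi^{-1}\]
is single-valued. The integrals in (\ref{T}) equal $\tr(\Pi_aT)$, so they are single-valued primitives of meromorphic forms and hence meromorphic. The operators constructed in Theorem \ref{main} thus have meromorphic coefficients, holomorphic off the mirrors.

Let $\Lambda$ be the lattice of those $x\in\C^n$ for which $\alpha\cdot x\in\mathbb Z+\tau\mathbb Z$ for all roots, and let $\alpha_1,\dots,\alpha_n$ be the simple roots. The $2n$ functions $\alpha_i\cdot x$ and $\zeta(\alpha_i\cdot x)$ change by constants under $\Lambda$. By Legendre's relation the matrix of these constants is invertible. Lemma \ref{diff} then shows that the coefficients of our integrals are polynomials in these $2n$ functions. The coefficients of those polynomials are $\Lambda$-periodic meromorphic functions, holomorphic off the mirrors.

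Finally, the map $x\mapsto(\alpha\cdot x)_{\alpha\in\Phi_+}$ embeds the complement of the mirrors in $\C^n/\Lambda$ as a closed subvariety of a product of punctured elliptic curves. Every such periodic function is therefore a polynomial in the $\wp(\alpha\cdot x)$ and $\wp'(\alpha\cdot x)$. \qed

\end{document}
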